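\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof of a Yaglom type asymptotic result for subcritical
branching Brownian motion with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu proved that for branching Brownian motion with drift $-\sqrt{2+2\eps}$ and
absorption at the origin, the long run expected population conditioned on
survival lies between $e^{C_1/\sqrt\eps}$ and $e^{C_2/\sqrt\eps}$. We give a
short proof, in which both bounds come from comparing the survival probability
with the imaginary part of a shifted heat kernel. A variant of the argument
shows that the exact exponential rate is $\pi^2/2$.
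\end{abstract}

{\small MSC: Primary 60J80; secondary 60J65; 35K57}

\section{Introduction}

In branching Brownian motion (BBM) with absorption, each particle follows a
Brownian motion with drift $-\rho$, splits in two at rate $1$, and is removed
on hitting $0$. Kesten \cite{Kesten} showed that extinction is certain exactly
when $\rho\geq\sqrt2$. Our subject is the slightly subcritical regime
\[
\rho^2/2-1=\eps,\qquad 0<\eps<1,
\]
in which $\sqrt2<\rho<2$. Let $P^x_{-\rho}$ be the law of the process started
from one particle at $x>0$, let $N_t^{-\rho}$ be the number of particles alive
at time $t$, and put
\[
u(t,x)=P^x_{-\rho}(N_t^{-\rho}>0).
\]

For fixed $\eps$, the long run behavior was found by Harris and Harris
\cite{HH}. They proved that there is a constant $K_\eps\in(0,\infty)$ such that
for every $x>0$,
\begin{equation}\label{HH1}
u(t,x)\sim\frac{K_\eps}{\sqrt{2\pi}}\,x\,t^{-3/2}e^{\rho x-\eps t}
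\quad\text{as }t\to\infty,
\end{equation}
and
\begin{equation}\label{HH2}
\lim_{t\to\infty}E^x_{-\rho}[N_t^{-\rho}\mid N_t^{-\rho}>0]
=\frac{2}{\rho^2K_\eps}.
\end{equation}
These formulas do not say how $K_\eps$ depends on $\eps$. That question was
addressed by Liu \cite{Liu}, whose main theorem we reprove here.

\begin{Theo}\label{main}
There are positive constants $C_1$ and $C_2$ such that for all sufficiently
small $\eps$ and all $x>0$,
\[
e^{C_1/\sqrt\eps}\leq
\lim_{t\to\infty}E^x_{-\rho}[N_t^{-\rho}\mid N_t^{-\rho}>0]
\leq e^{C_2/\sqrt\eps}.
\]
One may take $C_1=1/4$ and $C_2=80$.
\end{Theo}

Yaglom type theorems at the critical drift are due to Kesten \cite{Kesten} and
to Maillard and Schweinsberg \cite{MS}. In the slightly subcritical case,
Berestycki, Liu, Mallein and Schweinsberg \cite{BLMS2} showed that the
logarithm of the conditioned population is typically of order $\eps^{-1/3}$,
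so the mean in Theorem~\ref{main} is carried by rare events. For the mean they
refer to \cite{Liu}, which contains the only earlier proof we know. That proof
uses a spine decomposition, a series of estimates on Bessel bridges, and a
theorem of Roberts \cite{Roberts} on the consistent maximal displacement.

The proof below needs only (\ref{HH1}), (\ref{HH2}) and the FKPP equation for
$u$. We write down an explicit solution of the linearized equation that is
positive in a widening strip and has the same form as (\ref{HH1}) for large
$t$. One choice of its parameter bounds $u$ from above, and another bounds $u$
from below. A single comparison then covers the whole time axis.

The tools themselves are known. Comparing an FKPP solution with a solution of a
linear Dirichlet problem, damped by a function of time to obtain a
subsolution, is the method of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR}.
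Products of a Gaussian and a sine in a strip of varying width go back at least
to Novikov \cite{Novikov}, and were applied to BBM in \cite{HR,Roberts}.
Allwright \cite{Allwright} studies them as exact solutions and as comparison
functions, including the linearly widening case used here. Our contribution is
to observe that they determine the size of $K_\eps$ directly.

Since $1/2<2/\rho^2<1$, formula (\ref{HH2}) reduces Theorem~\ref{main} to the
following bounds.

\begin{Prop}\label{K}
For all sufficiently small $\eps$,
\begin{align}
K_\eps&\leq\tfrac12\,e^{-1/(4\sqrt\eps)},\label{upper}\\
K_\eps&\geq e^{-80/\sqrt\eps}.\label{lower}
\end{align}
\end{Prop}

With a curved strip in place of a straight one, the same argument identifies
the exponential rate. To our knowledge this statement is new.

\begin{Theo}\label{sharp}
There are positive constants $C_3$ and $C_4$ such that for all $0<\eps<1$ and
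$x>0$,
\[
C_3\,\eps^{3}e^{\pi^2/(2\sqrt\eps)}\leq
\lim_{t\to\infty}E^x_{-\rho}[N_t^{-\rho}\mid N_t^{-\rho}>0]
\leq C_4\,\eps^{1/2}e^{\pi^2/(2\sqrt\eps)}.
\]
\end{Theo}

Section 2 contains the comparison principle and the explicit solution. We prove
(\ref{upper}) in Section 3 and (\ref{lower}) in Section 4, which completes the
proof of Theorem~\ref{main}. Section 5 proves Theorem~\ref{sharp} and is not
needed for Theorem~\ref{main}. The notation $f\sim g$ means that $f/g\to1$ as
$t\to\infty$, with $\eps$ and $x$ fixed.

\section{Preliminary results}

Define
\[
\cL f=f_t-\tfrac12f_{xx}+\rho f_x-f,
\]
and set $u(t,0)=0$. By the usual conditioning on the first branching time (see
\cite{McKean,HH}), $u$ is a classical solution of the FKPP equation
\[
\cL u=-u^2\quad(t>0,\ x>0),\qquad u(0,x)=1\quad(x>0),
\]
and is continuous on $[0,\infty)^2$ except at the corner $(0,0)$. We use the
standard comparison principle in the following form.

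\begin{Lemma}\label{compare}
Let $\ell:[0,\infty)\to(0,\infty)$ be continuous, and let $v\geq0$ be smooth
on $D=\{(t,x):t\geq0,\ 0\leq x\leq\ell(t)\}$.
\begin{enumerate}
\item[(i)] If $\cL v\geq0$, and $v\geq1$ whenever $t=0$ or $x=\ell(t)$, then
$u\leq v$ on $D$.
\item[(ii)] If $\cL v\leq-v^2$, $v(0,\cdot)\leq1$ and
$v(t,0)=v(t,\ell(t))=0$ for all $t$, then $u\geq v$ on $D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f=u-v$ in (i) and $f=v-u$ in (ii). In both cases $f\leq0$ on
$\partial D$, and $\cL f\leq0$ wherever $f>0$. The positive part $f^+$ is
continuous on $D$, even at the corner, since $f\leq1-v$ in (i) and $f\leq v$
in (ii). Suppose $f>0$ somewhere at time $t_0$. Then $e^{-2t}f^+$ attains a
positive maximum over $D\cap\{t\leq t_0\}$ at a point outside $\partial D$. At
that point $f_t\geq2f$, $f_x=0$ and $f_{xx}\leq0$, so $\cL f\geq f>0$, a
contradiction.
\end{proof}

Write $\tau=t+\eps^{-3/2}$, and for $b>0$ define
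\[
w_b(t,x)=\frac1{\sqrt\tau}
\exp\Big(\rho x-\eps t+\frac{b^2-x^2}{2\tau}\Big)\sin\frac{bx}{\tau}.
\]

\begin{Lemma}\label{kernel}
We have $\cL w_b=0$, and $w_b(t,x)\sim b\,x\,t^{-3/2}e^{\rho x-\eps t}$ for
every $x>0$.
\end{Lemma}

\begin{proof}
Since $\eps=\rho^2/2-1$, every smooth function $h$ satisfies
\begin{equation}\label{conj}
\cL\big(e^{\rho x-\eps t}h\big)=e^{\rho x-\eps t}\big(h_t-\tfrac12h_{xx}\big).
\end{equation}
Now $w_b=e^{\rho x-\eps t}h$, where $h$ is the imaginary part of the heat
kernel $\tau^{-1/2}e^{-(x-ib)^2/(2\tau)}$. Hence $\cL w_b=0$. The asymptotic
formula is immediate from the definition.
\end{proof}

We will take $b$ of order $1/\eps$. The factor $e^{b^2/(2\tau)}$ then decreases
to $1$ from an initial value $e^{c/\sqrt\eps}$, which accounts for the scale in
Theorem~\ref{main}.

\section{Upper bound}

\begin{proof}[Proof of (\ref{upper})]
Take $b=1/\eps$ and assume $\eps\leq1/4$. For $1\leq y\leq\eps\tau$ we have
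$\sin(by/\tau)\geq1/(2\eps\tau)$ and
$\rho y-y^2/(2\tau)\geq(\sqrt2-\eps/2)y\geq5y/4$. Therefore
\[
w_b(t,y)\geq\frac1{2\eps\tau^{3/2}}
\exp\Big(\frac{5y}4-\eps t+\frac1{2\eps^2\tau}\Big).
\]
When $t=0$, so that $\tau=\eps^{-3/2}$, this gives
\[
w_b(0,y)\geq\tfrac12\,\eps^{5/4}e^{1/(2\sqrt\eps)}.
\]
When $y=\eps\tau$, so that $\eps t=y-\eps^{-1/2}$, it gives
\[
w_b(t,\eps\tau)\geq\tfrac12\,\eps^{1/2}e^{1/\sqrt\eps}
\inf_{y>0}y^{-3/2}e^{y/4}.
\]
The infimum is a positive absolute constant, so for small $\eps$ both bounds
exceed $e^{1/(3\sqrt\eps)}$. Thus Lemma~\ref{compare}(i) applies to
\[
v(t,x)=e^{-1/(3\sqrt\eps)}\,w_b(t,x+1),\qquad\ell(t)=\eps\tau-1,
\]
and yields $u(t,1)\leq e^{-1/(3\sqrt\eps)}w_b(t,2)$ for large $t$. Letting
$t\to\infty$ and using (\ref{HH1}) and Lemma~\ref{kernel}, we get
\[
K_\eps\leq2\sqrt{2\pi}\,e^{\rho}\,\eps^{-1}e^{-1/(3\sqrt\eps)},
\]
which implies (\ref{upper}) for small $\eps$.
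\end{proof}

\section{Lower bound}

\begin{proof}[Proof of (\ref{lower})]
Take $b=4\pi/\eps$ and $\ell(t)=\eps\tau/4$. Then $w_b\geq0$ on $D$, and $w_b$
vanishes at $x=0$ and at $x=\ell(t)$. Because $\rho<2$ and
$\tau\geq\eps^{-3/2}\geq1$, on $D$ we have
\[
w_b(t,x)\leq\exp\Big(\frac{\eps\tau}2-\eps t+\frac{8\pi^2}{\sqrt\eps}\Big)
\leq Me^{-\eps t/2},\qquad\text{where }M=e^{80/\sqrt\eps}.
\]
Let
\[
G(t)=M\Big(1+\int_0^te^{-\eps s/2}\,ds\Big)\leq\frac{3M}\eps,
\qquad v=\frac{w_b}{G}.
\]
Then $v(0,\cdot)\leq1$. Since $G'\geq w_b$ on $D$, we also have
$\cL v=-G'w_b/G^2\leq-v^2$. Lemma~\ref{compare}(ii) yields
$u(t,1)\geq\eps w_b(t,1)/(3M)$ for large $t$. Letting $t\to\infty$ and using
(\ref{HH1}) and Lemma~\ref{kernel}, we get
\[
K_\eps\geq\sqrt{2\pi}\,\frac{4\pi}{3M}\geq e^{-80/\sqrt\eps}.\qedhere
\]
\end{proof}

\section{The exponential rate}

\subsection{Proof outline}

In this section $c$ and $C$ denote positive absolute constants that may change
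from line to line. For $\theta\in\{\sqrt2,\rho\}$, let $R(t)$ solve
\begin{equation}\label{ode}
\theta R'=\eps+\frac{\pi^2}{2R^2},\qquad R(0)=3.
\end{equation}
Note that $R'\geq\eps/2$. This differential equation is taken from Berestycki,
Liu, Mallein and Schweinsberg \cite{BLMS1}. Up to a logarithmic correction,
they show that it gives the height from which a particle is likely to have
descendants at time $t$, for $t=O(\eps^{-2})$. The constant $\pi^2/2$ can be
read off from their expansion of this height. We use the curve but none of
their estimates.

We repeat the arguments of Sections 3 and 4, replacing $w_b$ by
\[
W(t,x)=\frac1{\sqrt R}\exp\Big(\rho x-\theta R-\frac{R'x^2}{2R}\Big)
\sin\frac{\pi x}R.
\]
The next lemma takes the place of Lemma~\ref{kernel}.

\begin{Lemma}\label{curved}
For $0\leq x\leq R(t)$ we have $0\leq\cL W\leq4R'R^{-2}W$. For every $x>0$ we
have $W(t,x)\sim\Lambda\,x\,t^{-3/2}e^{\rho x-\eps t}$, where
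$\Lambda=\Lambda(\eps,\theta)$ satisfies
\[
c\leq\Lambda\,\eps^{3/2}e^{\pi^2/(2\sqrt\eps)}\leq C.
\]
\end{Lemma}

\subsection{Proof of Theorem \ref{sharp}}

For the upper bound on $K_\eps$, take $\theta=\sqrt2$. For $1\leq y\leq R-1$ we
have $\sin(\pi y/R)\geq2/R$, and (\ref{ode}) gives
$R'y^2/(2R)\leq RR'/2\leq3\eps R/8+1$. Hence
\[
W(t,y)\geq cR^{-3/2}\exp\big(\rho y-\sqrt2R-3\eps R/8\big).
\]
When $t=0$ this is at least $c$. When $y=R-1$ it is at least
$cR^{-3/2}e^{\eps R/8}\geq c\eps^{3/2}$, because $\rho-\sqrt2\geq\eps/2$. So
Lemma~\ref{compare}(i) applies to $v(t,x)=C\eps^{-3/2}W(t,x+1)$ and
$\ell=R-2$. Taking $x=1$ and letting $t\to\infty$, we obtain
\begin{equation}\label{sharpupper}
K_\eps\leq C\eps^{-3/2}\Lambda\leq C\eps^{-3}e^{-\pi^2/(2\sqrt\eps)}.
\end{equation}

For the lower bound, take $\theta=\rho$ and $\ell=R$. Since
$\sin(\pi x/R)\leq\pi(R-x)/R$ and $\pi<e\rho$, on $D$ we have
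\[
0\leq W\leq\pi(R-x)e^{-\rho(R-x)}R^{-3/2}\leq R^{-3/2}.
\]
Let $G=\eps^{-1}\exp(12-12R^{-1/2})$. Then $1/\eps\leq G\leq e^{12}/\eps$ and
$2R'G\geq1$, so
\[
G'=6R'R^{-3/2}G\geq4R'R^{-2}G+W.
\]
By Lemma~\ref{curved}, the function $v=W/G$ satisfies
\[
\cL v\leq\big(4R'R^{-2}G-G'\big)W/G^2\leq-v^2.
\]
Also $v\leq1$, and $v$ vanishes at $x=0$ and $x=R$. Applying
Lemma~\ref{compare}(ii) and letting $t\to\infty$, we obtain
\begin{equation}\label{sharplower}
K_\eps\geq c\eps\Lambda\geq c\eps^{-1/2}e^{-\pi^2/(2\sqrt\eps)}.
\end{equation}
The theorem follows from (\ref{HH2}), (\ref{sharpupper}) and
(\ref{sharplower}).\hfill$\Box$

\subsection{Proof of Lemma \ref{curved}}

Write $W=e^{\rho x-\eps t}\operatorname{Im}e^\phi$, where
\[
\phi=-\frac12\log R+\eps t-\theta R-\frac{R'x^2}{2R}+\frac{i\pi x}R.
\]
Using $\eps-\theta R'=-\pi^2/(2R^2)$, we find
\[
\phi_t=-\frac{R'}{2R}+\frac{(i\pi-R'x)^2}{2R^2}-\frac{R''x^2}{2R}
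=\frac12\big(\phi_{xx}+\phi_x^2\big)-\frac{R''x^2}{2R}.
\]
By (\ref{conj}) and the identity $R''=-\pi^2R'/(\theta R^3)$,
\[
\cL W=\frac{\pi^2R'x^2}{2\theta R^4}\,W.
\]
This proves the first claim, as $\pi^2/(2\theta)<4$.

Next, integrating (\ref{ode}) and substituting $r=R(s)$ shows that as
$t\to\infty$,
\[
\theta R(t)-\eps t=3\theta+\int_0^t\frac{\pi^2\,ds}{2R(s)^2}
\;\longrightarrow\;
I:=3\theta+\theta\int_3^\infty\frac{dr}{1+2\eps r^2/\pi^2}.
\]
The last integral, taken over $(0,\infty)$ instead, equals
$\pi^2/(2\sqrt{2\eps})$. Since $1\leq\theta/\sqrt2\leq1+\eps$, it follows that
$|I-\pi^2/(2\sqrt\eps)|\leq C$. Finally $R\sim\eps t/\theta$ and $R'/R\to0$, so
the second claim holds with $\Lambda=\pi(\theta/\eps)^{3/2}e^{-I}$.
\hfill$\Box$

\end{document}
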